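\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\of}{{\mathfrak o}}
\newcommand{\pf}{{\mathfrak p}}
\newcommand{\ssf}{{\mathfrak s}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\Zf}{{\mathfrak Z}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\tX}{{\tilde X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Ra}{{\mathcal R}}
\newcommand{\St}{{\rm St}}
\newcommand{\sw}{{\rm sw}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\cind}{{\hbox{\rm $c$-ind}}}
\newcommand{\sect}[2]{\bigskip\bigskip\noindent{\bf #1.} {\it #2}\par\nobreak}
\newcommand{\pgr}[1]{\bigskip\noindent{\bf #1.}}
\newcommand{\stm}[3]{\bigskip\noindent(#1) {\bf #2}. {\it #3}\par\bigskip}

\title{Representations of ${\rm PGL}(N)$ of a local field and the cohomology of a tower of complexes over the building}
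\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G={\rm PGL}(N,F)$, where $F$ is a non-archimedean local field. We define a tower of $(N-1)$-dimensional complexes $\tX_k$ over the building of $G$, which for $N=2$ are the graphs of Broussous, and we determine their compactly supported cohomology as a $G$-module. Apart from an explicit contribution of the Steinberg representation, it is the part of the Gelfand--Graev representation cut out by a bound on the Swan conductor. Every generic irreducible representation, spherical or not, is a quotient of it with multiplicity exactly one from an explicit value of $k$ onwards, and is not a quotient before that value. We list all irreducible quotients and subrepresentations.
\end{abstract}

\noindent{\bf Introduction}
\bigskip

Fix a non-archimedean local field $F$, of any characteristic, and an integer $N\geqslant2$. Put $G={\rm PGL}(N,F)$ and $n=N-1$. The compactly supported cohomology of the Bruhat--Tits building $X$ of $G$ is the Steinberg representation $\St_G$, in degree $n$. Broussous \cite{Br1} proposed to reach other representations through towers of complexes over $X$, and asked for the $G$-module structure of their cohomology. For $N=2$ he used the graph $\tX_k$ of paths of length $k$ in the tree. He proved in \cite{Br2} that a generic non-spherical irreducible representation $\pi$ of conductor $c(\pi)$ is a quotient of $H^1_c(\tX_{c(\pi)-1})$, and that this model is unique if $\pi$ is supercuspidal. Rajhi \cite{Ra} extended these two statements to all $N$ by means of a tower of graphs over the one-skeleton of $X$.

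Here we extend the tower of \cite{Br2} to all $N$ by complexes $\tX_k$ of dimension $n$, and we compute their cohomology for every $k\geqslant0$. Define the {\it level} of an irreducible representation $\pi$ of $G$ by
$$
\ell(\pi)=\begin{cases}0&\text{if $\pi$ has a non-zero Iwahori-fixed vector,}\\ \sw(\pi)+1&\text{otherwise,}\end{cases}
$$
where $\sw(\pi)$ is the Swan conductor. For $N=2$ and $\pi$ generic and non-spherical, $\ell(\pi)=c(\pi)-1$. Let $\Gamma$ be the Gelfand--Graev representation of $G$, and let $\Gamma_{\leqslant k}$ be the sum of its Bernstein components of level at most $k$. Up to a scalar there is one surjection $\Gamma_{\leqslant k}\to\St_G$. Our main result (Theorems (4.1.1) and (6.3.1)) is that $H^i_c(\tX_k)=0$ for $i\neq n$ and
$$
H^n_c(\tX_k)\ \simeq\ \St_G\ \oplus\ \ker\big(\Gamma_{\leqslant k}\longrightarrow\St_G\big).
$$
For every irreducible $\pi$ and every $k$ we obtain (Theorem (6.2.1))
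$$
\dim\Hom_G(H^n_c(\tX_k),\pi)=\begin{cases}1&\text{if $\pi$ is generic and $\ell(\pi)\leqslant k$,}\\ 1&\text{if $\pi$ is one of $v_1,\dots,v_n$,}\\ 0&\text{otherwise,}\end{cases}
$$
where $v_1,\dots,v_n$ are the generalized Steinberg representations attached to the standard parabolic subgroups of semisimple rank one. So existence holds without the hypothesis ``non-spherical'', uniqueness holds without the hypothesis ``supercuspidal'', and both hold on the exact range $k\geqslant\ell(\pi)$.

The graph of $k$-paths is a subgraph of $\tX_k$. A generic $\pi$ is a quotient of its cohomology with multiplicity $\binom{k-c(\pi)+N-1}{N-2}$ for $k\geqslant c(\pi)-1$ (Proposition (6.4.1)). The model on the graph is therefore unique at $k=c(\pi)-1$ for every non-spherical generic $\pi$, but for no larger $k$ once $N\geqslant3$. This is the reason for passing to dimension $n$. We make no claim about the particular complexes of \cite{Br1} when $N\geqslant3$.

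The proof has three steps. A study of some finite posets shows that, from $\tX_k$ to $\tX_{k+1}$, the cohomology changes only by a projective summand in degree $n$. A Radon transform identifies the limit with $\cind_H^G\St_H$, where $H={\rm GL}(n,F)$. Finally, two local functional equations determine the value of $k$ at which each Bernstein component of this limit appears.

For $N=2$ the Radon transform is due to Broussous \cite{Br2}, and so is the first step, in odd residue characteristic (\cite{Br3}, Theorem A). Our {\S}3 is a higher-dimensional form of his covering argument. The test vector of {\S}5 is built by the method used in \cite{JPSS1} for the essential vector. The non-generic irreducible representations having $\St_H$ as a quotient were classified by Qadri \cite{Qa}, so for these our result is new only at finite $k$. In {\S}6.3 we recover in passing the Iwahori component of $\Gamma$ \cite{CS} and the endomorphism rings of its components \cite{BH}.

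The paper is arranged as follows. Background is collected in {\S}1 and the tower is defined in {\S}2. The three steps occupy {\S}3, {\S}4 and {\S}5. They are combined in {\S}6.
\bigskip

Our notation is the following:
\medskip

$\of$ is the ring of integers of $F$, $\pf=\varpi\of$ its maximal ideal, $v$ the valuation,

$\kk=\of/\pf$ and $q=|\kk|$,

$V=F^N=V_0\oplus Fe$, where $V_0=F^n$ and $e$ is the last basis vector,

$H={\rm GL}(V_0)$, embedded in $G$ by $h\mapsto{\rm diag}(h,1)$,

$u(x)=\left(\begin{smallmatrix}1_n&x\\0&1\end{smallmatrix}\right)$ for $x\in V_0$, and $P=Hu(V_0)$ is the stabilizer of $V_0$,

$K={\rm PGL}(N,\of)$ and $K_H={\rm GL}(n,\of)$,

$U\subset G$ and $U_H\subset H$ are the upper triangular unipotent subgroups,

$\psi$ is a character of $F$ trivial on $\pf$ but not on $\of$,

$\theta(u)=\psi(\sum u_{i,i+1})$ on $U$ and on $U_H$, and $\Gamma=\cind_U^G\theta$.
\medskip

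\noindent Representations are smooth and complex, $\tilde\pi$ is the contragredient of $\pi$, and (co)homology has complex coefficients. The functors ${\rm Ind}$ and $\cind$ are not normalized.

\sect{1}{Proper $G$-complexes and smooth representations}

\pgr{1.1} By a {\it complex} we mean a locally finite semi-simplicial set $Y$, with sets of cells $Y^r$ and face maps $\partial_i$. Let $C^r_c(Y)$ be the space of finitely supported functions on $Y^r$, with $df=\sum(-1)^if\circ\partial_i$. Its cohomology $H^*_c(Y)$ is the compactly supported cohomology of the geometric realization. Suppose that $G$ acts with compact open stabilizers and finitely many orbits, and that $\dim Y=n$. Then $H^n_c(Y)$ is a finitely generated representation.

A {\it harmonic form} is a function on $Y^n$ orthogonal to $dC_c^{n-1}(Y)$. The space ${\mathcal H}_\infty(Y)$ of smooth harmonic forms is the contragredient of $H^n_c(Y)$. Hence, for $\pi$ irreducible,
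$$
\Hom_G(H^n_c(Y),\pi)\simeq\Hom_G(\tilde\pi,{\mathcal H}_\infty(Y)),
$$
and our results on quotients are also results on models by harmonic forms.

\pgr{1.2} We use the following facts \cite{Be,BZ,Ze}. A representation $\Pi$ is the direct sum of its components $\Pi_\ssf$ in the Bernstein blocks $\ssf$. Subrepresentations of finitely generated representations are finitely generated. For each block, choose a unitary supercuspidal representation $\sigma$ of a Levi subgroup defining it. For $\chi$ an unramified character (one trivial on all compact subgroups), let $i(\chi)$ be the normalized parabolic induction of $\sigma\otimes\chi$. The irreducible objects of $\ssf$ are the constituents of the $i(\chi)$. Each $i(\chi)$ has exactly one generic constituent, counted with multiplicity. The representation $\pi_\ssf=i(1)$ is irreducible, tempered and generic.

Call a representation {\it elementary} if it is a finite direct sum of representations $\cind_J^G\lambda$, with $J$ compact open and $\dim\lambda<\infty$. It is then finitely generated and projective, and it embeds in a power of $C_c^\infty(G)$.

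\stm{1.2.1}{Lemma}{Let $\Pi$ be elementary.

i) In a given block, the sum of $\dim\Hom_G(\Pi,\pi)$ over the constituents $\pi$ of $i(\chi)$, counted with multiplicity, does not depend on $\chi$. In particular $\Pi_\ssf=0$ if $\Hom_G(\Pi,\pi_\ssf)=0$.

ii) Every irreducible subrepresentation of $\Pi$ is supercuspidal.

iii) A vector of $\Pi$ killed by all $G$-maps to irreducible representations is zero.}

By projectivity the sum in i) is $\dim\Hom_G(\Pi,i(\chi))$. By Mackey's formula the restriction of $i(\chi)$ to a compact open subgroup does not depend on $\chi$, which gives i). An irreducible subrepresentation of $C_c^\infty(G)$ has a non-zero compactly supported coefficient, whence ii). Point iii) holds because a non-zero element of $C^\infty_c(G)$ acts non-trivially in some irreducible representation \cite{BZ}.

\pgr{1.3} For a parabolic subgroup $Q$ containing the standard Borel subgroup $B$, put $v_Q=C^\infty(G/Q)/\sum_{Q'\supsetneq Q}C^\infty(G/Q')$. These are the irreducible representations with the same cuspidal support as $\St_G=v_B$, and only $v_B$ is generic. The computation of Dat \cite{Da} and Orlik \cite{Or}, together with the action of the Bernstein centre, gives:

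\stm{1.3.1}{Theorem}{Let $\pi$ be irreducible. Then $\Ext^i_G(\St_G,\pi)$ has dimension $1$ if $\pi\simeq v_Q$ with $Q$ of semisimple rank $i$, and is zero otherwise.}

\sect{2}{The projective tower of complexes}

\pgr{2.1} Let $k\geqslant0$. A {\it $k$-path} is a pair $s=(\Lambda,M)$ of lattices in $V$ with $M\subset\Lambda$ and $\Lambda/M\simeq\of/\pf^k$. The lattices $M+\varpi^i\Lambda$, $0\leqslant i\leqslant k$, then trace a geodesic segment in $X$. We order the $k$-paths by
$$
(\Lambda',M')\leqslant(\Lambda,M)\iff\Lambda'\subset\Lambda\ \text{ and }\ M'=M\cap\Lambda'.
$$
In that case $\Lambda'/M'\to\Lambda/M$ is injective, hence bijective. An {\it $r$-cell} of $\tX_k$ is a chain of $k$-paths
$$
s_0>s_1>\dots>s_r,\qquad s_i=(\Lambda_i,M_i),\qquad\Lambda_r\supsetneq\varpi\Lambda_0,
$$
taken up to simultaneous homothety. The face $\partial_i$ omits $s_i$.

The cells of $\tX_0$ are the {\it pointed simplices} of $X$, that is, simplices with a distinguished vertex. The order-preserving map $(\Lambda,M)\mapsto(\Lambda,M+\varpi^k\Lambda)$ defines a $G$-map with finite fibres
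$$
p:\tX_{k+1}\longrightarrow\tX_k .
$$
So $\tX_k$ satisfies the assumptions of 1.1. For $N=2$, sending an edge $s_0>s_1$ to the $(k+1)$-path $(\varpi^{-1}\Lambda_1,M_0)$ identifies $\tX_k$ with the graph of \cite{Br2}.

\pgr{2.2} Let $\cA$ be the complex whose $r$-cells are the chains $L_0\supsetneq\dots\supsetneq L_r\supseteq\varpi L_0$ of lattices in $V_0$, not taken up to homothety. It triangulates the extended building $X_H\times{\mathbb R}$ of $H$, where $X_H$ is the reduced building and $H$ acts on $\mathbb R$ by translations. By Borel and Serre \cite{BS}, $H^*_c(X)$ and $H^*_c(\cA)$ are concentrated in degree $n$, and
$$
H^n_c(X)\simeq\St_G,\qquad H^n_c(\cA)\simeq\St_H .
$$
The map $L\mapsto(L\oplus\of e,\,L\oplus\pf^ke)$ defines an $H$-equivariant embedding $\iota_k:\cA\to\tX_k$, and $p\iota_{k+1}=\iota_k$. For $N=2$ its image is an oriented apartment.

\stm{2.2.1}{Lemma}{Every cell of $\tX_k$ is $G$-conjugate to a cell of $\iota_k(\cA)$.}

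Choose $e'\in\Lambda_r\setminus\varpi\Lambda_0$ generating $\Lambda_0/M_0$. There is a linear form $\mu:\Lambda_0\to\of$ with $\mu(e')=1$ and $M_0=\mu^{-1}(\pf^k)$. With $L_i=\Lambda_i\cap\ker\mu$ we have $\Lambda_i=L_i\oplus\of e'$ and $M_i=L_i\oplus\pf^ke'$, which proves the lemma.
\medskip

The group $H$ is transitive on the $n$-cells of $\cA$, so $G$ is transitive on those of $\tX_k$. Fix an $n$-cell $c_0$ of $\cA$ with $L_0=\of^n$. Its stabilizer in $H$ is an Iwahori subgroup $I\subset K_H$. The stabilizer $J_k$ of $\iota_k(c_0)$ in $G$ is the image of the group of matrices
$$
\begin{pmatrix}h&x\\{}^ty&a\end{pmatrix},\qquad h\in I,\quad x\in\varpi\of^n,\quad y\in\varpi^k\of^n,\quad a\in\of^\times .
$$
In particular $J_0$ is an Iwahori subgroup of $G$. The group $J_k$ is generated by $I$, $u(\varpi\of^n)$ and ${}^tu(\varpi^k\of^n)$.

\sect{3}{From $\tX_k$ to $\tX_{k+1}$}

\pgr{3.1} This section is devoted to the following result.

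\stm{3.1.1}{Theorem}{For $k\geqslant0$, the map $p^*:H^i_c(\tX_k)\to H^i_c(\tX_{k+1})$ is bijective if $i<n$. For $i=n$ it is injective and its cokernel $\Pi_{k+1}$ is elementary. Hence
$$H^n_c(\tX_{k+1})\simeq H^n_c(\tX_k)\oplus\Pi_{k+1}.$$}

Call a finite poset {\it $m$-spherical} if the reduced homology of its order complex vanishes outside degree $m$. The empty poset is $(-1)$-spherical. To a finite-dimensional $\kk$-vector space $E$ we attach two posets.
\medskip

$\bullet$ $\cP(E)$ is the set of triples $(A,x,\lambda)$, where $A\subset E$ is a subspace, $x\in E/A$ and $\lambda\in A^*$. We put $(A',x',\lambda')\leqslant(A,x,\lambda)$ if $A'\subset A$, $x'$ maps to $x$, and $\lambda'=\lambda|_{A'}$.

$\bullet$ $\cQ(E)$ is the set of pairs of subspaces $A\subset C$ of $E$ with $\dim C/A=1$. We put $(A',C')\leqslant(A,C)$ if $C'\subset C$ and $A'=A\cap C'$.

\stm{3.1.2}{Lemma}{Let $j\geqslant0$. If $\dim E=j$, then $\cP(E)$ is $j$-spherical. If $\dim E=j+1$, then $\cQ(E)$ is $j$-spherical.}

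We deduce the theorem from this lemma in 3.2, and prove the lemma in 3.3.

\pgr{3.2} Let $Z^{r,t}$ be the set of pairs $(\sigma,\tau)$, up to simultaneous homothety, where $\sigma=(s_0>\dots>s_r)$ is a chain of $k$-paths $s_i=(\Lambda_i,M_i)$, where $\tau=(s'_0>\dots>s'_t)$ is a chain of $(k+1)$-paths $s'_i=(\Lambda'_i,M'_i)$, and where
$$
s_r\geqslant ps'_0,\qquad\Lambda'_t\supsetneq\varpi\Lambda_0,\qquad M'_t\supseteq\varpi M_0 .
$$
These conditions make $\sigma$ and $\tau$ cells, and they persist when a term of either chain is omitted. The finitely supported functions on the $Z^{r,t}$ thus form a double complex. Let $\mathcal D$ be its total complex, with differential $D=d'+(-1)^rd''$. We have $G$-maps of complexes
$$
C^\bullet_c(\tX_k)\stackrel{\alpha}{\longrightarrow}{\mathcal D}\stackrel{\beta}{\longleftarrow}C^\bullet_c(\tX_{k+1}),
$$
where $\alpha\omega(\sigma,\tau)$ is $\omega(\sigma)$ if $t=0$ and zero otherwise, and $\beta\omega(\sigma,\tau)$ is $\omega(\tau)$ if $r=0$ and zero otherwise.

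For fixed $\tau$, the possible $\sigma$ are the chains of a finite poset with least element $ps'_0$. Such a poset is contractible, so $\beta$ is a quasi-isomorphism. Next put
$$
h\omega(\sigma,\tau)=(-1)^r\omega(s_0,\dots,s_r,ps'_0,\dots,ps'_t),
$$
read as zero if $s_r=ps'_0$. In $(Dh+hd)\omega(\sigma,\tau)$ all terms cancel in pairs, except $\omega(p\tau)$ when $r=0$ and $-\omega(\sigma)$ when $t=0$. Thus $Dh+hd=\beta p^*-\alpha$, and we may study $\alpha$ in place of $p^*$.

For fixed $\sigma$, the possible $\tau$ are the chains of the poset
$$
\cP_\sigma=\{s'=(\Lambda',M')\ ;\ ps'\leqslant s_r,\ \Lambda'\supsetneq\varpi\Lambda_0,\ M'\supseteq\varpi M_0\},
$$
which depends only on the ends $(s_0,s_r)$ of $\sigma$. Put $j(\sigma)=\dim_\kk(\Lambda_r/\varpi\Lambda_0)-1$. If $k=0$, then $\cP_\sigma=\cQ(\Lambda_r/\varpi\Lambda_0)$.

Suppose $k\geqslant1$. By (2.2.1) we may take $\sigma=\iota_k(L_0,\dots,L_r)$. Let $E=L_r/\varpi L_0$. The condition $ps'\leqslant s_r$ means that $\Lambda'+M_r=\Lambda_r$ and $M'\subset M_r$. Hence
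$$
\Lambda'/\varpi\Lambda_0=A\oplus\kk(e+x)
$$
for a unique subspace $A\subset E$ and a unique $x\in E/A$, and $M'/\varpi M_0$ is a hyperplane of $(M_r\cap\Lambda')/\varpi M_0=A\oplus\kk\varpi^ke$. For such a hyperplane, $\Lambda'/M'$ has length $k+1$. It is cyclic exactly when $\varpi^k$ does not kill it, that is, when $\varpi^ke\notin M'$. This says that the hyperplane is the graph of some $\lambda\in A^*$. We obtain $\cP_\sigma\simeq\cP(E)$.

In all cases $\cP_\sigma$ is therefore non-empty and $j(\sigma)$-spherical. So $\alpha$ is injective, and its cokernel is $\bar{\mathcal D}=\bigoplus_\sigma\bar C^\bullet(\cP_\sigma)$, where $\bar C^\bullet$ denotes cochains modulo constant $0$-cochains.

The faces $\partial_0$ and $\partial_r$ increase $j(\sigma)$, and the other faces preserve the ends. So the cochains supported on $\{j(\sigma)\leqslant j\}$ form a subcomplex of $\bar{\mathcal D}$. The $j$-th graded piece of this filtration is
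$$
\bigoplus_\epsilon\ C^\bullet_\epsilon\otimes\bar C^\bullet(\cP_\epsilon),
$$
where $\epsilon$ runs over the possible ends with $j(\epsilon)=j$, and $C^\bullet_\epsilon$ is the complex of functions on the cells with ends $\epsilon$. If $j=n$, then $\epsilon$ is a vertex and $C^\bullet_\epsilon$ is $\CC$ in degree $0$. If $j<n$, then $C^\bullet_\epsilon$ is, up to sign, the augmented cochain complex of the Tits building of $\Lambda_0/\Lambda_r\simeq\kk^{n-j}$, with degrees raised by $2$. By the Solomon--Tits theorem its cohomology lies in degree $n-j$.

Each graded piece thus has cohomology only in degree $(n-j)+j=n$. This cohomology is elementary, since the $\epsilon$ form finitely many orbits with compact open stabilizers. Elementary representations are projective, so $H^*(\bar{\mathcal D})$ is also elementary and concentrated in degree $n$. As $H^{n+1}_c(\tX_k)=0$, the long exact sequence gives the theorem.

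\pgr{3.3} We need a special case of a theorem of Wachs and Walker \cite{WW}, and we include a proof.

\stm{3.3.1}{Lemma}{Let $\dim E=m$, let $E_0\subsetneq E$ be a subspace and let $\eta\in E$ be non-zero. The poset of subspaces $A\subset E$ with $A\not\subset E_0$ and $\eta\notin A$ is $(m-2)$-spherical.}

For a finite family $S$ spanning $E$, let $\Sigma(S)$ be the simplicial complex of subfamilies whose span does not contain $\eta$. For $S=E\setminus E_0$, the span map and the map $A\mapsto A\cap S$ are homotopy inverse equivalences between $\Sigma(S)$ and our poset. The poset has dimension at most $m-2$. So it is enough to show, by induction on $|S|$, that $\tilde H_i(\Sigma(S))=0$ for $i<m-2$ and every $S$.

There is nothing to prove if $m=1$. Otherwise choose $w\in S$ outside $\kk\eta$. It is a vertex, and its link is a complex of the same kind for $E/\kk w$. In the exact sequence
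$$
\tilde H_i(\Sigma(S)\setminus w)\longrightarrow\tilde H_i(\Sigma(S))\longrightarrow\tilde H_{i-1}({\rm link}\ w)
$$
the last term thus vanishes for $i<m-2$. Let $E'$ be the span of $S\setminus\{w\}$. If $E'=E$, the first term vanishes by induction. If $\eta\notin E'$, it vanishes because $\Sigma(S)\setminus w$ is a simplex. If $\eta\in E'\neq E$, then $\Sigma(S)$ is a cone with apex $w$. The lemma follows.
\bigskip

\noindent{\it Proof of (3.1.2) for $\cP(E)$}. The group $E\times E^*$ acts on $\cP(E)$ by translating $x$ and $\lambda$. It is transitive on the chains lying over a given flag $A_0\subsetneq\dots\subsetneq A_t$, with stabilizer $A_0\times A_t^\perp$. Index its characters by $(\xi,\eta)\in E^*\times E$. Let $\Delta$ be the order complex of all subspaces of $E$, and let $\Delta_1$, $\Delta_2$ be those of $\{A\not\subset\ker\xi\}$ and $\{A\not\ni\eta\}$. Restriction to the triples $(A,0,0)$ identifies the $(\xi,\eta)$-isotypic part of the cochain complex of $\cP(E)$ with the functions on flags satisfying $A_0\subset\ker\xi$ and $\eta\in A_t$. This is the relative complex $C^\bullet(\Delta,\Delta_1\cup\Delta_2)$.

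Now $\Delta$ is a cone. The complex $\Delta_1$ is empty if $\xi=0$ and a cone otherwise, and likewise for $\Delta_2$ and $\eta$. So the trivial character contributes only the constants, and there is no contribution if exactly one of $\xi,\eta$ is zero. If both are non-zero, then $H^i(\Delta,\Delta_1\cup\Delta_2)\simeq\tilde H^{i-2}(\Delta_1\cap\Delta_2)$, which vanishes for $i\neq j$ by (3.3.1).
\bigskip

\noindent{\it Proof of (3.1.2) for $\cQ=\cQ(E)$}. This poset has dimension $j$, and we may assume $j\geqslant1$. Fix a line $R\subset E$ and put
$$
\cQ''=\{(A,C)\ ;\ R\subset A\},\qquad\cQ'=\cQ''\cup\{(A,C)\ ;\ R\not\subset C\}.
$$
On $\cQ'$ we have $(A+R)\cap C=A$. So $(A,C)\mapsto(A+R,C+R)$ is order-preserving and dominates the identity, and $\cQ''\subset\cQ'$ is a homotopy equivalence.

The elements outside $\cQ'$ are the pairs $(A,A\oplus R)$. Add them one at a time, by decreasing $a=\dim A$. The earlier elements above $(A,A\oplus R)$ correspond to the non-zero subspaces of $E/A$ not containing the image of $R$. The earlier elements below it correspond to the subspaces $C'\subset A\oplus R$ with $C'\not\subset A$ and $R\not\subset C'$. By (3.3.1) these posets are $(j-a-1)$-spherical and $(a-1)$-spherical. The link of the new vertex is their join, which is $(j-1)$-spherical. Hence $H_i(\cQ,\cQ')=0$ for $i\neq j$.

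Let $i<j$. Then $\tilde H_i(\cQ'')\to\tilde H_i(\cQ)$ is onto. An element $g\in{\rm GL}(E)$ with $(g-1)E\subset R$ fixes $\cQ''$ pointwise, so it acts trivially on $\tilde H_i(\cQ)$. As $R$ varies these elements generate ${\rm GL}(E)$. Thus $\tilde H_i(\cQ)$ equals its space of coinvariants, and is computed by the complex of coinvariant chains. The orbit of a chain is determined by the dimensions of its terms, so this is the chain complex of a $j$-simplex. Therefore $\tilde H_i(\cQ)=0$.

\sect{4}{The Radon transform}

\pgr{4.1} We define the Radon transform by restricting a cochain to all the translates of $\iota_k(\cA)$:
$$
\Ra_k:C^\bullet_c(\tX_k)\longrightarrow\cind_H^GC_c^\bullet(\cA),\qquad(\Ra_k\omega)(g)=\iota_k^*(g\omega).
$$
The description given below shows that $\Ra_k\omega$ has compact support modulo $H$. We have $\Ra_{k+1}p^*=\Ra_k$, and in degree $n$ we get a $G$-map
$$
\bar\Ra_k:H^n_c(\tX_k)\longrightarrow\cS:=\cind_H^G\St_H .
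$$

\stm{4.1.1}{Theorem}{Let $k\geqslant0$. Then $H^i_c(\tX_k)=0$ for $i\neq n$. The map $\bar\Ra_k$ is injective, and its image has a complement isomorphic to $\bigoplus_{j>k}\Pi_j$. Moreover $\cS\simeq{\rm Ind}_P^G(\St_G|_P)$.}

Say that a pointed simplex $(\Lambda_0,\dots,\Lambda_r)$ is {\it adapted} to a hyperplane $V_1$ if all the $\Lambda_i$ have the same image in $V/V_1$. The image of a periodic lattice chain in a line jumps once per period. So each simplex of $X$ has exactly one pointing adapted to $V_1$. The pointed simplices adapted to $V_0$ thus form a $P$-stable subcomplex $Y\subset\tX_0$ whose realization is $X$. Its cells are the $u(x)\iota_0(L_\bullet)$, where $L_\bullet=(L_0,\dots,L_r)$ is a cell of $\cA$ and $x\in V_0/L_r$. We denote them by $(L_\bullet,x)$.

A given pointed simplex is adapted to the hyperplanes $\ker\mu$ with $\mu(\Lambda_0)=\mu(\Lambda_r)=\of$. They form a compact open subset of the dual projective space. The cells of $\tX_k$ above this pointed simplex are given by $M_i=\Lambda_i\cap\mu^{-1}(\pf^k)$, and they correspond to the classes of $\mu$ modulo $\pf^k$ and $\of^\times$. It follows that $\varinjlim C^r_c(\tX_k)$ is the space of locally constant, compactly supported functions on the set $G\times_PY^r$ of adapted pairs. In other words
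$$
\varinjlim C_c^\bullet(\tX_k)={\rm Ind}_P^G\,C_c^\bullet(Y).
$$
Under this identification $\varinjlim\Ra_k$ is induced from the inclusion
$$
C_c^\bullet(Y)=\bigoplus_{L_\bullet}C_c(V_0/L_r)\ \subset\ \bigoplus_{L_\bullet}C^\infty_c(V_0)=\cind_H^P\,C^\bullet_c(\cA).
$$

We claim that this inclusion is a quasi-isomorphism. The right side is the increasing union of the subcomplexes $C_a=\bigoplus C_c(V_0/\varpi^aL_r)$, $a\geqslant0$. Reindexing by $\varpi^aL_\bullet$ identifies $C_a$ with $C^\bullet_c(Y)$. The inclusion $C_a\subset C_{a+1}$ then becomes the pull-back by $(L_\bullet,x)\mapsto(\varpi^{-1}L_\bullet,x)$. This is a simplicial self-map of $X$ which sends each vertex to a neighbour. It is properly homotopic to the identity along geodesics, which proves the claim.

Induction is exact. So $\varinjlim H^i_c(\tX_k)$ vanishes for $i\neq n$, and for $i=n$ it is ${\rm Ind}_P^G(\St_G|_P)$ and maps isomorphically onto $\cS$. We conclude by (3.1.1).

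\pgr{4.2} We now compute the bottom of the tower. Let $\St_K$ be the inflation to $K$ of the Steinberg representation of ${\rm PGL}(N,\kk)$, and put $\Pi_0=\cind_K^G\St_K$.

\stm{4.2.1}{Proposition}{There is a surjection $\Pi_0\to\St_G$, with kernel $\mathcal N$ say, such that $H^n_c(\tX_0)\simeq\St_G\oplus{\mathcal N}$.}

Let $\hat X\supset\tX_0$ be the complex of homothety classes of chains $\Lambda_0\supsetneq\dots\supsetneq\Lambda_r\supseteq\varpi\Lambda_0$. It is the quotient of the extended building of ${\rm GL}(V)$ by $\varpi^{\mathbb Z}$. Its realization is the product of $X$ with a circle on which $G$ acts by rotations. So $H^n_c(\hat X)\simeq H^{n+1}_c(\hat X)\simeq\St_G$.

The cells outside $\tX_0$ are those with $\Lambda_r=\varpi\Lambda_0$. As in 3.2, the relative complex is a sum, over the vertices $[\Lambda]$ of $X$, of shifted complexes of the Tits buildings of the $\Lambda/\varpi\Lambda$. Its cohomology is $\Pi_0$, in degree $n+1$. We get an exact sequence
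$$
0\longrightarrow\St_G\longrightarrow H^n_c(\tX_0)\longrightarrow\Pi_0\longrightarrow\St_G\longrightarrow0 .
$$
Since $\Pi_0$ is projective, $\Ext^1_G({\mathcal N},\St_G)\simeq\Ext^2_G(\St_G,\St_G)$. This vanishes by (1.3.1), whence the splitting.

\sect{5}{The level of a representation}

\pgr{5.1} Let $\pi$ be irreducible, and view it as a representation of ${\rm GL}(N,F)$. For a coefficient $f$ of $\pi$ and $\Phi\in C_c^\infty({\rm M}_N(F))$, put $Z(s,\Phi,f)=\int\Phi(g)f(g)|\det g|^{s+n/2}dg$. This converges for ${\rm Re}\,s$ large and is rational in $q^s$. With $\check f(g)=f(g^{-1})$, Godement and Jacquet \cite{GJ} prove that
$$
Z(1-s,\hat\Phi,\check f)=\gamma(s,\pi,\psi)\,Z(s,\Phi,f).
$$
Write $T=q^s$ and $\gamma(s,\pi,\psi)=\gamma_\pi(T)$. We define $\sw(\pi)$ to be the order of the pole of $\gamma_\pi$ at $T=0$. Thus $\sw(\pi)=c(\pi)-N+\delta$, where $\delta$ is the degree of $L(s,\pi)^{-1}$ in $q^{-s}$. This is the Swan conductor of the Langlands parameter of $\pi$. In particular $\sw(\pi)=\sw(\tilde\pi)\geqslant0$.

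The gamma factor is multiplicative in the cuspidal support, and an unramified twist only rescales $T$. So $\sw$ is constant on blocks. The irreducible representations with Iwahori-fixed vectors form one block. Hence the level $\ell$ defined in the introduction is a function of the block. For any $\Pi$ we put $\Pi_{\leqslant k}=\bigoplus_{\ell(\ssf)\leqslant k}\Pi_\ssf$.

\stm{5.1.1}{Proposition}{An irreducible quotient $\pi$ of $H^n_c(\tX_k)$ has level at most $k$.}

Since $C^n_c(\tX_k)=\cind_{J_k}^G1$, the representation $\pi$ has a non-zero $J_k$-fixed vector. This settles the case $k=0$. Let $k\geqslant1$, and let $\mathfrak j$ be the lattice of matrices in $\varpi{\rm M}_N(\of)$ whose last row has its first $n$ entries in $\pf^k$. Then $1+{\mathfrak j}$ maps into $J_k$. Let $\Phi$ be the characteristic function of $1+{\mathfrak j}$, and let $f$ be a right $J_k$-invariant coefficient with $f(1)=1$. Then $Z(s,\Phi,f)$ is a non-zero constant. The matrices in the support of $\hat\Phi$ have their first $n$ columns integral and the entries of their last column in $\pf^{1-k}$. So they satisfy $v(\det)\geqslant1-k$. The functional equation gives $\gamma_\pi\in T^{1-k}\CC[[T]]$, that is, $\sw(\pi)\leqslant k-1$.

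\pgr{5.2} For the converse we need some results on Whittaker models. Let $\pi$ and $\tau$ be generic irreducible representations of $G$ and $H$. For $W\in{\mathcal W}(\pi,\psi)$ and $W'\in{\mathcal W}(\tau,\bar\psi)$, put
$$
\Psi(s,W,W')=\int_{U_H\backslash H}W(h)W'(h)|\det h|^{s-1/2}dh .
$$
For a function $\phi$ on $G$ or on $H$, put $\tilde\phi(g)=\phi(w\,{}^tg^{-1})$, where $w$ is the antidiagonal permutation matrix of the relevant size.
\medskip

(a) The map $W\mapsto W|_H$ is injective and its image contains $\cind_{U_H}^H\theta$. Accordingly $\cind_U^P\theta$ embeds in $\pi|_P$, with equality only if $\pi$ is supercuspidal \cite{BZ,JS}.

(b) $\Psi(s,W,W')$ converges for ${\rm Re}\,s$ large and is rational in $q^s$. The value at $s=1/2$ of $\Psi/L(s,\pi\times\tau)$ is a non-zero $H$-invariant form on $\pi\otimes\tau$. If $\pi$ and $\tau$ are tempered, $\Psi$ itself is regular at $s=1/2$ \cite{JPSS2}.

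(c) $\Psi(1-s,\tilde W,\tilde W')=\omega_\tau(-1)^n\gamma(s,\pi\times\tau,\psi)\Psi(s,W,W')$, where $\omega_\tau$ is the central character. If $\tilde\tau$ is a constituent of the principal series attached to unramified characters $\chi_1,\dots,\chi_n$, and $x_i=\chi_i(\varpi)$, then $\gamma(s,\pi\times\tau,\psi)=\prod_i\gamma_\pi(x_iT)$ \cite{JPSS2}.

(d) If $f\in\cind_{U_H}^H\bar\theta$ and $\int_{U_H\backslash H}f\,\tilde W'=0$ for all $\tau$ and all $W'$, then $f=0$ (\cite{JPSS1}, Lemme (3.5)).

(e) Let $I'\subset K_H$ be an Iwahori subgroup and $S$ a symmetric polynomial in $n$ variables. There is an element of the Hecke algebra of $(H,I')$, supported in ${\rm M}_n(\of)$, which acts on $\tilde\tau^{I'}$ by $S(x_1,\dots,x_n)$ for all $\tau$ as in (c). It is $S(X_1,\dots,X_n)$, where the $X_i$ are Bernstein's commuting generators \cite{Lu}, each of which is supported in $K_H\,{\rm diag}(\varpi,1,\dots,1)K_H$.
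\medskip

Since $G$ and $H$ are unimodular, Frobenius reciprocity gives, for any irreducible $\pi$,
$$
\Hom_H(\pi\otimes\St_H,\CC)\simeq\Hom_G(\cS,\tilde\pi).\leqno(5.2.1)
$$
Here a form $\mathcal B$ corresponds to the pairing $(\xi,f)\mapsto\int_{H\backslash G}{\mathcal B}(g\xi,f(g))\,dg$ on $\pi\times\cS$.

\stm{5.2.2}{Proposition}{Let $\pi$ be irreducible, tempered and generic, and put $m=\sw(\pi)$. Then $\tilde\pi$ is a quotient of $H^n_c(\tX_{m+1})$.}

Put $k=m+1$ and ${\mathcal B}=\Psi(1/2,\cdot,\cdot)$ on $\pi\otimes\St_H$. The class of the characteristic function of $c_0$ generates $H^n_c(\cA)=\St_H$, so it spans the line $\St_H^I$. Let $W_0\in{\mathcal W}(\St_H,\bar\psi)$ be its Whittaker function. The Radon transform of the characteristic function of $\iota_k(c_0)$ is supported on $HJ_k$ and has value $W_0$ on $J_k$. By (5.2.1) it therefore suffices to find $W\in{\mathcal W}(\pi,\psi)$, fixed by $J_k$, with ${\mathcal B}(W,W_0)\neq0$.

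We first check that $W_0|_{K_H}\neq0$. Realize $\St_H$ as a quotient of the space of smooth functions on the flag variety of $V_0$. The subspace $C_c^\infty(U_H)$ of functions on the open cell maps isomorphically onto $\St_H$ \cite{BS}, and on it the Whittaker functional is integration against $\bar\theta$. This functional is non-zero on $\theta\cdot1_{U_H\cap K_H}$. As $\psi$ is trivial on $\pf$, that function factors through the flag variety over $\kk$. It is thus a combination of $K_H$-translates of an $I$-fixed function, and our assertion follows.

Let $\phi$ be equal to $\overline{W_0}$ on $U_HK_H$ and to zero elsewhere. By (a) there is a unique $W$ with $W|_H=\phi$, and
$$
{\mathcal B}(W,W_0)=\int_{U_H\backslash U_HK_H}|W_0|^2>0 .
$$
By uniqueness $W$ is fixed by $I$. Writing $\rho(h)$ for the last row of $h\in H$, we have
$$
W(hu(x))=\psi(\rho(h)x)\,W(h).
$$
Since $\rho(h)$ is integral on $U_HK_H$, (a) shows that $W$ is fixed by $u(\varpi\of^n)$. It remains to prove that $W$ is fixed by ${}^tu(\varpi^k\of^n)$, or equivalently that $\tilde W\in{\mathcal W}(\tilde\pi,\bar\psi)$ is fixed by $u(\varpi^k\of^n)$. By the same argument, it is enough to show that $\varpi^m\rho(h)$ is integral on the support of $\tilde W|_H$.

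Let $f_j$ be the restriction of $\tilde W$ to $\{h\in H\ ;\ v(\det h)=j\}$, extended by zero to $H$. On the support of $\tilde W$ in the diagonal torus of $H$, the simple roots and the last entry are bounded. So $f_j$ has compact support modulo $U_H$, and vanishes for $j\ll0$. The functions $f_j$ and $\tilde\phi$ are right invariant under $I'={}^tI$, and $\tilde\phi$ is supported on $U_HK_H$. Write $\langle\ ,\ \rangle$ for the integral of a product over $U_H\backslash H$. If $\tilde\tau^{I'}\neq0$, then (c) reads
$$
\sum_jq^{-j/2}\langle f_j,\tilde W'\rangle\,T^j=\langle\tilde\phi,\tilde W'\rangle\prod_{i=1}^n\gamma_\pi(x_iT).
$$
Since $\gamma_\pi\in T^{-m}\CC[[T]]$, the coefficient of $T^j$ in the product is $(x_1\cdots x_n)^{-m}S_j(x)$, with $S_j$ a symmetric polynomial independent of $\tau$. The central element $\varpi$ acts on $\tilde\tau$ by $x_1\cdots x_n$. So by (e) this coefficient is the scalar by which some Hecke operator $z_j$, supported in $\varpi^{-m}{\rm M}_n(\of)$ and independent of $\tau$, acts on $\tilde\tau^{I'}$. Put $\phi_j(h)=\int_Hz_j(y)\tilde\phi(hy^{-1})dy$. Then
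$$
\langle q^{-j/2}f_j,\tilde W'\rangle=\langle\tilde\phi,z_j\tilde W'\rangle=\langle\phi_j,\tilde W'\rangle .
$$
This also holds if $\tilde\tau^{I'}=0$, all terms being zero. By (d), $f_j=q^{j/2}\phi_j$. So $f_j$ is supported in $U_H\varpi^{-m}{\rm M}_n(\of)$, as required.

\sect{6}{Structure and uniqueness results}

\pgr{6.1} {\it The image of the Radon transform}. We use the multiplicity one theorem (\cite{AGRS}, and \cite{AAG} in positive characteristic): $\dim\Hom_H(\pi\otimes\tau,\CC)\leqslant1$ for irreducible representations $\pi$ of ${\rm GL}(N,F)$ and $\tau$ of $H$. By (5.2.1) and 5.2(b),
$$
\dim\Hom_G(\cS,\pi)=1\quad\text{for every generic irreducible $\pi$.}\leqno(6.1.1)
$$

\stm{6.1.2}{Theorem}{For all $k\geqslant0$, the Radon transform is an isomorphism
$$H^n_c(\tX_k)\ \simeq\ (\cind_H^G\St_H)_{\leqslant k}.$$}

Let $\ssf$ be a block of level $l$. If $k<l$, then $H^n_c(\tX_k)_\ssf$ has no irreducible quotient by (5.1.1). Being finitely generated, it is zero.

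Next, $\pi_\ssf$ is a quotient of $H^n_c(\tX_l)$. For $l\geqslant1$ this is (5.2.2) applied to $\tilde\pi_\ssf$. For $l=0$, $\pi_\ssf$ is an unramified principal series, so it contains $\St_K$ exactly once. The resulting map $\Pi_0\to\pi_\ssf$ does not vanish on $\mathcal N$, because $\pi_\ssf\not\simeq\St_G$, and we apply (4.2.1).

By (4.1.1) and (6.1.1) it follows that $\Hom_G(\Pi_j,\pi_\ssf)=0$ for all $j>l$. By (1.2.1)(i), $(\Pi_j)_\ssf=0$ for $j>l$. Thus $\bar\Ra_k$ maps $H^n_c(\tX_k)_\ssf$ onto $\cS_\ssf$ for all $k\geqslant l$, and the theorem is proved.
\medskip

In particular, for $l\geqslant1$, $\Pi_l$ is isomorphic to the sum of the components of $\cS$ of level $l$. The representation $\Pi_0$ is generated by its Iwahori-fixed vectors, so it lies in the block of level $0$.

\pgr{6.2} {\it Uniqueness of the models}.

\stm{6.2.1}{Theorem}{Let $k\geqslant0$ and let $\pi$ be an irreducible representation of $G$.

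i) The space $\Hom_G(H^n_c(\tX_k),\pi)$ has dimension $1$ if $\pi$ is generic with $\ell(\pi)\leqslant k$, or if $\pi\simeq v_Q$ with $Q$ of semisimple rank one. Otherwise it is zero.

ii) The space $\Hom_G(\pi,H^n_c(\tX_k))$ has dimension $1$ if $\pi\simeq\St_G$, or if $\pi$ is supercuspidal with $c(\pi)\leqslant k+N-1$. Otherwise it is zero.}

We first show that, for $\pi$ irreducible of level $l$,
$$
\dim\Hom_G(\Pi_l,\pi)=\begin{cases}1&\text{if $\pi$ is generic,}\\0&\text{otherwise.}\end{cases}\leqno(6.2.2)
$$
Apply $\Hom_G(-,\pi)$ to $0\to{\mathcal N}\to\Pi_0\to\St_G\to0$. With (4.2.1) this gives
$$
\dim\Hom_G(H^n_c(\tX_0),\pi)=\dim\Hom_G(\Pi_0,\pi)+\dim\Ext^1_G(\St_G,\pi).\leqno(6.2.3)
$$
For generic $\pi$ the last term is zero by (1.3.1). So for all $l$ the generic case of (6.2.2) follows from (6.1.1) and (6.1.2). In particular, in a block of level $l$, the sum in (1.2.1)(i) for $\Pi_l$ equals $1$ at $\chi=1$, hence at every $\chi$. The generic constituent of $i(\chi)$ accounts for all of it. This gives the non-generic case.

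Point i) now follows from (6.1.2), (6.2.2), (6.2.3) and (1.3.1). For ii), write
$$
H^n_c(\tX_k)\simeq\St_G\oplus{\mathcal N}\oplus\Pi_1\oplus\dots\oplus\Pi_k .\leqno(6.2.4)
$$
By (1.2.1)(ii), the irreducible subrepresentations of the summands other than $\St_G$ are supercuspidal. If $\pi$ is supercuspidal, its block consists of multiples of $\pi$, and $\ell(\pi)=c(\pi)-N+1$. So ii) follows from i).

\pgr{6.3} {\it Comparison with the Gelfand--Graev representation}. By uniqueness of Whittaker models, $\dim\Hom_G(\Gamma,\pi)$ is $1$ for generic irreducible $\pi$ and $0$ for the other irreducible $\pi$.

\stm{6.3.1}{Theorem}{For all $l\geqslant0$, $\Pi_l$ is isomorphic to the sum of the components of $\Gamma$ of level $l$. Consequently, for all $k\geqslant0$,
$$H^n_c(\tX_k)\ \simeq\ \St_G\oplus\ker(\Gamma_{\leqslant k}\to\St_G).$$}

The second assertion follows from the first and (6.2.4). Fix a block $\ssf$ of level $l$, with centre $\Zf$, and put $\cM=(\Pi_l)_\ssf$. We must show that $\cM\simeq\Gamma_\ssf$.
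\medskip

\noindent{\it First step: $\Gamma_\ssf$ embeds in $\cM$}. By 5.2(a), $\cind_U^P\theta$ is a proper subrepresentation of $\St_G|_P$. Inducing to $G$ and using (4.1.1), we get $\Gamma\subset\cS$. This suffices if $l\geqslant1$. By (6.2.1)(ii), $\cS={\rm Ind}_P^G(\St_G|_P)$ contains only one copy of $\St_G$, namely the functions $g\mapsto g\xi$, $\xi\in\St_G$. Evaluation at $1$ shows that this copy is not contained in $\Gamma$. So for $l=0$, $\Gamma_\ssf$ embeds in $\cS_\ssf/\St_G\simeq{\mathcal N}\subset\cM$.
\medskip

\noindent{\it Second step: $\Zf$ is factorial}. It is the ring of regular functions on a component of the variety of cuspidal supports \cite{Be}. For ${\rm GL}(N,F)$ such a component is a product of symmetric powers of $\CC^\times$. Elementary symmetric functions identify it with $\CC^a\times(\CC^\times)^b$, and the value at $\varpi$ of the central character is a constant times a non-trivial character of $(\CC^\times)^b$. The components for $G$ are those of the loci where the central character is trivial. They are therefore isomorphic to $\CC^a\times(\CC^\times)^{b-1}$.
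\medskip

\noindent{\it Third step: ${\rm End}_G(\cM)=\Zf$}. By (6.2.2), $\Zf$ acts faithfully on $\cM$. Since $\cM$ is finitely generated and projective, the lines $\Hom_G(\cM,i(\chi))$ form an algebraic line bundle on the torus of unramified characters. An endomorphism $\varphi$ of $\cM$ acts on it by a regular function $z(\chi)$. This is also the scalar by which $\varphi$ acts on $\Hom_G(\cM,\pi)$, for $\pi$ the generic constituent of $i(\chi)$. So $z$ depends only on the cuspidal support, that is, $z\in\Zf$. Every map from $\cM$ to an irreducible representation kills the image of $\varphi-z$. By (1.2.1)(iii), $\varphi=z$.
\medskip

\noindent{\it Last step}. By the first and third steps, $\af=\Hom_G(\cM,\Gamma_\ssf)$ is an ideal of $\Zf$. The functor $\Hom_G(\cM,-)$ is exact and commutes with direct sums, so it turns the evaluation map
$$
\af\otimes_\Zf\cM\longrightarrow\Gamma_\ssf
$$
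into an isomorphism. By (6.2.2), the kernel and cokernel of this map have no generic irreducible subquotient. But $\Gamma_\ssf\subset\cM$ is finitely generated and all its irreducible quotients are generic. So the map is onto.

Let $\mathfrak m$ be a maximal ideal of $\Zf$, and let $\pi$ be the generic irreducible representation in $\ssf$ killed by $\mathfrak m$. Then
$$
\CC\simeq\Hom_G(\Gamma_\ssf,\pi)=\Hom_G(\af\otimes_\Zf\cM,\pi)\simeq\Hom_\Zf(\af,\Zf/{\mathfrak m}).
$$
Thus $\af$ is non-zero and locally principal, hence principal by the second step. The evaluation map becomes a surjection $\cM\to\Gamma_\ssf$ whose kernel has no generic irreducible subquotient. By (6.2.2) this kernel is killed by every map from $\cM$ to an irreducible representation. It is zero by (1.2.1)(iii), and the proof is complete.

\pgr{6.4} {\it The graph of $k$-paths}. We end with the one-dimensional models, in the spirit of \cite{Br2,Ra}. Let ${\mathcal G}_k\subset\tX_k$ consist of all the vertices and of the edges $s_0>s_1$ with $\dim_\kk\Lambda_1/\varpi\Lambda_0=1$. As in 2.1, these edges are the classes of $(k+1)$-paths, each joining its initial and final $k$-paths. The group $G$ is transitive on vertices and on edges. Let $K_0(\pf^k)$ be the stabilizer of the vertex $\iota_k(\of^n)$.

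\stm{6.4.1}{Proposition}{For $k\geqslant0$ and $\pi$ irreducible,
$$\dim\Hom_G(H^1_c({\mathcal G}_k),\pi)=\dim\pi^{K_0(\pf^{k+1})}-\dim\pi^{K_0(\pf^k)}+\dim\pi^G .$$
If $\pi$ is generic, this equals $\binom{k-c(\pi)+N-1}{N-2}$ for $k\geqslant c(\pi)-1$, and $0$ otherwise.}

Let $s=\iota_k(\of^n)$ and $t={\rm diag}(\varpi1_n,1)$, and let $a$ be the edge joining $s$ and $t^{-1}s$. Its stabilizer $G_a$ is conjugate to $K_0(\pf^{k+1})$. A $G$-map $C^1_c({\mathcal G}_k)\to\pi$ is given by a vector $\xi\in\pi^{G_a}$. The group $G_s$ is transitive on the edges entering $s$ and on those leaving $s$, and these two sets have the same size by unimodularity. So the map kills the coboundaries if and only if the average of $\xi-t\xi$ over $G_s$ is zero.

The transpose of this linear map $\pi^{G_a}\to\pi^{G_s}$ is $1-t^{-1}:\tilde\pi^{G_s}\to\tilde\pi^{G_a}$. The group generated by $G_s$ and $t$ contains $u(V_0)$, ${}^tu(V_0)$ and elements of every determinant class, so it is $G$. The kernel of the transpose is thus $\tilde\pi^G$, which gives the first formula. For generic $\pi$, $\dim\pi^{K_0(\pf^m)}$ is $\binom{m-c(\pi)+N-1}{N-1}$ if $m\geqslant c(\pi)$ and zero otherwise \cite{JPSS1,Re}. The second formula follows.

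\end{document}
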